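\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rq}{\mathcal{R}_q}
\newcommand{\V}{\mathcal{V}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\gr}{\operatorname{gr}}

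\begin{document}

\title{Tropical flag varieties from valuations on quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tropical flag variety consists exactly of the vectors of values that $(q-1)$-adic valuations of the quantum flag algebra take on the quantum Pl\"ucker coordinates. The valuations that are trivial on $\Q(q)$ give exactly its totally positive part. Both statements hold in all Lie types and, more generally, for every quantum cluster algebra.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to recover the whole tropical flag variety from degenerations of quantum groups.

The tropical flag variety \cite{BLMM} records the weights for which the initial ideal of the Pl\"ucker ideal contains no monomial. Its maximal prime cones give toric degenerations of $G/B$. On the quantum side, the quantum degree cones of \cite{BFF} record degenerations of $U_q(\n^-)$ to skew-polynomial algebras. Building on \cite{FFFM}, Fang, Fourier and Reineke \cite{FFR} identified one quantum degree cone in type $\tt A$ with the maximal prime cone of the Feigin--Fourier--Littelmann--Vinberg (FFLV) degeneration. They proposed to look for a general link between the two theories.

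Other maximal prime cones are constructed in \cite{M,BaF}. Bossinger \cite{Bo} obtained maximal prime cones from cluster seeds, all of them totally positive in the sense of \cite{SW}. She also showed that for $n\geq5$ no $S_n$-translate of the FFLV cone is totally positive. A general link must therefore reach beyond total positivity.

We obtain such a link by allowing $q-1$ to carry a weight $h\geq0$. Take all relations, as non-commutative polynomials over $\Q(q)$, among the quantum Pl\"ucker coordinates. Outside type $\tt A$, Pl\"ucker coordinates will always mean those of extremal weight, that is, the generalized flag minors. The usual definition of a tropical variety applies to these relations word for word and produces a set $\trop_h(G/B)$. Every valuation $v$ of the quantum flag algebra which restricts to $h\cdot\ord_{q=1}$ on $\Q(q)$ gives a point of this set.

Our first main result (Theorem \ref{Thm:flag}) is that
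$$\trop(G/B)=\bigcup_{h>0}\trop_h(G/B),$$
and that every point of $\trop(G/B)$ comes from such a valuation. The difficult inclusion is $\supseteq$. It says that whenever non-zero elements of a skew field with such a valuation satisfy the quantum relations, their values are the tropical Pl\"ucker coordinates of a flag over a \emph{commutative} field. There is no formal reason for this. A classical relation holds in the quantum algebra only up to a multiple of $q-1$, which may have smaller value than all terms of the relation, and incidence theorems such as that of Pappus fail over general skew fields.

Our second main result locates $\trop_h(G/B)$ inside $\trop(G/B)$. For $h=0$ it is the totally positive part. For $h>0$ it lies between two neighbourhoods of the totally positive part whose radii are proportional to $h$. Thus the single set $\trop_1(G/B)$ agrees with the tropical flag variety near the origin and stays at bounded distance from its positive part. We determine its exact boundary only for $\mathrm{SL}_3$. Both results are proved for an arbitrary quantum cluster algebra (Theorem \ref{Thm:main}).

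The closest earlier work concerns quantum tori and prime ideals. Artamonov \cite{A} classified the valuations of generic quantum tori. Soibelman \cite{So} observed that the skeleton of an analytic torus survives quantization, and that more points survive as $q$ approaches $1$. Our Section \ref{s3} develops these two ideas. The case $h=0$ is also a valuative counterpart of the correspondence between torus-invariant prime ideals and totally non-negative cells \cite{GLL,LLN}. We know of no earlier result that produces classical tropical points from arbitrary quantum ones when $h>0$.

For this step we specialize $q$ to a root of unity of large prime order, in the spirit of \cite{BK}, and use the quantum Frobenius map. A valuation cannot be specialized, and its filtration need not be finitely generated. We show instead that volumes of filtrations specialize approximately, using the semigroup method of \cite{KK,LM,BC}. We then recover the value of each Pl\"ucker coordinate by perturbing the filtration and comparing volumes, an idea familiar from variational arguments such as \cite{BB}.

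Section \ref{s2} contains the definitions and the general theorem. In Section \ref{s3} we compare quantum tropical varieties with the positive part and construct valuations. Section \ref{s4} contains the specialization argument. In Section \ref{s5} we turn to flag varieties, toric degenerations and quantum degree cones.

\section{Tropicalization of quantum cluster variables}\label{s2}

\subsection{Basics on quantum cluster algebras}
We follow \cite{BZ}, except that our $q$ is the square root of the usual parameter. Put $\A=\Z[q^{\pm1}]$, $\K=\Q(q)$ and $\hbar=q-1$.

Let $\Lambda$ be a skew-symmetric integral form on $\Z^N$. The quantum torus $T_\A$ has an $\A$-basis $\{x^a\mid a\in\Z^N\}$ with
$$x^ax^b=q^{\Lambda(a,b)}x^{a+b}.$$
We write $x_i=x^{e_i}$, and $T_S=T_\A\otimes_\A S$ for a commutative $\A$-algebra $S$. If $S$ is a domain, so is $T_S$. The specialization of $f\in T_\A$ at $q=1$ is denoted by $\bar f$.

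A quantum seed consists of such a torus and an exchange matrix. Its columns $b_k\in\Z^N$ are indexed by the mutable vertices and satisfy
\begin{equation}\label{Eq:compatible}
\Lambda(b_k,e_i)=\delta_{ki}d_k,\qquad d_k\in\Z_{>0}.
\end{equation}
Mutation at $k$ replaces $x_k$ by
\begin{equation}\label{Eq:mutation}
x_k'=x^{-e_k+[b_k]_+}+x^{-e_k+[-b_k]_+},
\end{equation}
where $[\,\cdot\,]_+$ is the coordinatewise positive part. We count frozen variables among the cluster variables, and use the following facts.
\begin{enumerate}
\item The numbers $d_k$ do not change under mutation, and every cluster variable lies in the quantum torus over $\A$ of every seed \cite[Sections 3 and 5]{BZ}.
\item Grade $T_\K$ by assigning to $x^a$ the class of $a$ in $\Q^N/\sum_k\Q b_k$. Then every cluster variable is homogeneous \cite[Section 5]{Tr}.
\end{enumerate}

Fix cluster variables $\Delta_1,\ldots,\Delta_m\in T_\A$ with $\Delta_i=x_i$ for $i\leq N$. Let $R\subset T_\K$ be the $\K$-algebra they generate, and let $R_n$ be the span of the words of length at most $n$ in the $\Delta_i$. The exponents occurring in $R_n$ lie in a box of side $O(n)$. Hence $H(n):=\dim R_n$ is $O(n^N)$.

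\subsection{Two families of relations}
Let $\lambda_i$ and $\rho_i$ be left and right multiplication by $\Delta_i$. These two operators commute.

\begin{lemma}\label{Lem:Serre}
There is an integer $c\geq1$ such that $\prod_{s=-cn}^{cn}(\lambda_i-q^s\rho_i)$ annihilates $R_n$ for all $i$ and $n$.
\end{lemma}

\begin{proof}
Expand an element of $R_n$ in a seed containing $\Delta_i$. The Laurent monomials $y$ that occur have exponents of size $O(n)$. Each of them therefore satisfies $\Delta_iy=q^sy\Delta_i$ with $|s|=O(n)$.
\end{proof}

For a prime $p$, let $\zeta_p$ be a primitive $p$-th root of unity. We view $\K_p=\Q(\zeta_p)$ as an $\A$-algebra by $q\mapsto\zeta_p$. The map
$$\mathrm{Fr}:\Q[x_1^{\pm1},\ldots,x_N^{\pm1}]\longrightarrow T_{\K_p},\qquad x^a\longmapsto x^{pa},$$
is an injective ring homomorphism with central image. The first assertion below is the quantum Frobenius property of \cite{FG,NTY}. We recall its short proof.

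\begin{lemma}\label{Lem:Frob}
Let $\Delta$ be a cluster variable. If $p$ is an odd prime dividing no $d_k$, then $\Delta^p=\mathrm{Fr}(\bar\Delta)$ in $T_{\K_p}$. Moreover, $\Delta\in T_\A$ and $\bar\Delta$ have the same Newton polytope.
\end{lemma}

\begin{proof}
Suppose that the identity holds for the variables $y_1,\ldots,y_N$ of a seed. They are then non-zero in $T_{\K_p}$, so the mutation formula $y_k'=z+z'$ of \eqref{Eq:mutation} holds in the skew field of fractions of $T_{\K_p}$. By \eqref{Eq:compatible} we have $zz'=\zeta_p^{-2d_k}z'z$. The $q$-binomial theorem gives $(y_k')^p=z^p+(z')^p$, which is the classical mutation formula in the elements $y_i^p$. The identity follows by induction.

Now take $p$ so large that no non-zero coefficient of $\Delta$ vanishes at $\zeta_p$. Newton polytopes add under multiplication in $T_{\K_p}$, which gives the second assertion.
\end{proof}

\subsection{Classical and quantum tropical varieties}
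Let $I\subset\Q[X_1,\ldots,X_m]$ be the ideal of relations among the $\bar\Delta_i$. Its tropical variety $\trop\subset\R^m$ consists of the $w$ such that, for every non-zero $\sum\alpha_\mu X^\mu\in I$, the minimum of $\mu\cdot w$ over $\alpha_\mu\neq0$ is attained at least twice. By the fundamental theorem of tropical geometry \cite[Section 3.2]{MS}, these are the vectors $(\val\bar\Delta_i(\xi))_i$, where $\xi$ is an $N$-tuple over the Hahn series field $\mathbb{C}((\tau^\R))$ with all $\bar\Delta_i(\xi)$ non-zero. Restricting to real series with positive leading coefficients defines the totally positive part $\trop^+$; compare \cite{SW}.

For $a\in\Z^N$ and $w\in\R^m$ write $a\cdot w=\sum_{i\leq N}a_iw_i$. Let $\Delta_i^{\trop}(w)$ be the minimum of $a\cdot w$ over the support of $\bar\Delta_i$, and put
$$\delta(w)=\max_{1\leq i\leq m}\,|w_i-\Delta_i^{\trop}(w)|.$$
Each $\bar\Delta_i$ is a subtraction-free expression in $x_1,\ldots,x_N$. Hence $\trop^+=\{\delta=0\}$, and $\delta$ is comparable to the Euclidean distance from $\trop^+$.

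For $h\geq0$ let $\val_h=h\cdot\ord_{q=1}$ on $\K^\times$, and put $\val_h(0)=\infty$. Let $I_q$ be the kernel of the map from the free algebra $\K\langle X_1,\ldots,X_m\rangle$ onto $R$. The weight $w(u)$ of a word $u$ is the sum of the weights of its letters. The \emph{quantum tropical variety} $\trop_h\subset\R^m$ consists of the $w$ such that, for every non-zero $\sum_uc_uu\in I_q$, the minimum of $\val_h(c_u)+w(u)$ is attained at least twice. For $h>0$ we have $\trop_h=h\cdot\trop_1$.

A \emph{quasi-valuation over $\val_h$} on a $\K$-algebra is a function $v$ with values in $\R\cup\{\infty\}$ such that $v(1)=0$, $v(\alpha f)=\val_h(\alpha)+v(f)$ for $\alpha\in\K$, and
$$v(f+g)\geq\min\{v(f),v(g)\},\qquad v(fg)\geq v(f)+v(g).$$
It is a \emph{valuation} if the last inequality is always an equality and $v$ is finite on non-zero elements. It is \emph{graded} if $v(f)$ is the minimum of the values of the homogeneous components of $f$. Put
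$$\V_h=\{(v(\Delta_1),\ldots,v(\Delta_m))\mid v\text{ is a valuation on }T_\K\text{ over }\val_h\}.$$
Clearly $\V_h\subseteq\trop_h$. More generally, any non-zero solution of the relations $I_q$ in a $\K$-algebra with a valuation over $\val_h$ gives a point of $\trop_h$, where non-zero means that every coordinate is non-zero.

\begin{theorem}\label{Thm:main}
Let $\kappa=2cN$, with $c$ as in Lemma \ref{Lem:Serre}.
\begin{enumerate}
\item We have $\V_0=\trop_0=\trop^+$.
\item For every $h>0$,
$$\{w\in\trop\mid\delta(w)<h/2\}\subseteq\V_h\subseteq\trop_h\subseteq\{w\in\trop\mid\delta(w)\leq\kappa h\}.$$
\end{enumerate}
In particular, $\trop=\bigcup_{h>0}\V_h=\bigcup_{h>0}\trop_h$.
\end{theorem}

The inclusion $\trop_h\subseteq\trop$ is Theorem \ref{Thm:dequant} in Section \ref{s4}. Everything else is proved in the next section.

\section{Quantum tropical varieties and total positivity}\label{s3}

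\subsection{From weights to quasi-valuations}
We start from the weight quasi-valuation, as in the commutative theory \cite{KM}. Lemma \ref{Lem:Serre} provides the Ore condition needed to make it multiplicative on the generators.

\begin{lemma}\label{Lem:quasi}
Let $h\geq0$ and $w\in\trop_h$. There is a graded quasi-valuation $v$ on $R$ over $\val_h$ such that
\begin{equation}\label{Eq:isometry}
v(\Delta_if)=w_i+v(f)\qquad\text{for all $i$ and all $f\in R$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu(f)$ be the supremum of $\min_u(\val_h(c_u)+w(u))$ over all expressions $f=\sum c_uu$ in terms of words. Since $w\in\trop_h$, we have $\nu(u)=w(u)$ for every word. Words are homogeneous, so $\nu$ is a graded quasi-valuation.

We claim that for every word $u$ and every $f\in R$ there are a word $u'$ and $g\in R$ with
\begin{equation}\label{Eq:Ore}
u'f=gu,\qquad \nu(g)\geq\nu(f)+w(u')-w(u).
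\end{equation}
Suppose first that $u=\Delta_i$. Lemma \ref{Lem:Serre} writes some $\Delta_i^kf$ as an $\A$-linear combination of the $\Delta_i^{k-j}f\Delta_i^j$ with $1\leq j\leq k$, so we may take $u'=\Delta_i^k$. If $u=u_1\Delta_i$, first solve $u'f=g\Delta_i$, and then solve $u''g=g'u_1$ by induction on the length. Then $u''u'f=g'u$, and the inequalities add up. This proves the claim.

Put $\nu_u(f)=\nu(uf)-w(u)$ and $v=\sup_u\nu_u$. We always have $\nu_{u'u_1}\geq\nu_{u_1}$. Given words $u_1,u_2$, the claim with $f=u_1$ and $u=u_2$ provides $u'$ such that also $\nu_{u'u_1}\geq\nu_{u_2}$. Thus the $\nu_u$ form a directed family, in which the words ending in any given letter are cofinal. This yields the inequality for sums and \eqref{Eq:isometry}. It is immediate that $v(1)=0$, that $v$ is compatible with scalars, and that $v$ is graded.

Finally, given $f_1,f_2\in R$ and words $u_1,u_2$, use \eqref{Eq:Ore} to write $u'(u_1f_1)=gu_2$. Then
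$$\nu_{u'u_1}(f_1f_2)\geq\nu(g)+\nu(u_2f_2)-w(u'u_1)\geq\nu_{u_1}(f_1)+\nu_{u_2}(f_2).$$
Hence $v(f_1f_2)\geq v(f_1)+v(f_2)$.
\end{proof}

\subsection{A bound on cancellation}
The formula
$$m_w\Big(\sum_a c_ax^a\Big)=\min_a\,(\val_h(c_a)+a\cdot w)$$
defines the monomial valuation on $T_\K$ over $\val_h$. The coefficients of $\Delta_i$ lie in $\A$, and those indexed by the support of $\bar\Delta_i$ have value $0$. The equality of Newton polytopes in Lemma \ref{Lem:Frob} therefore gives
\begin{equation}\label{Eq:monomial}
m_w(\Delta_i)=\Delta_i^{\trop}(w).
\end{equation}

\begin{lemma}\label{Lem:bound}
Let $v$ be a graded quasi-valuation on $R$ over $\val_h$ satisfying \eqref{Eq:isometry}. Then
$$m_w(f)\leq v(f)\leq m_w(f)+\kappa nh\qquad\text{for all }f\in R_n.$$
\end{lemma}

\begin{proof}
For $B\in\Z_{\geq0}^N$, the monomial $x^B$ is a word times a power of $q$, so $v(x^Bf)=B\cdot w+v(f)$. Choosing $B$ such that $x^Bf$ is a polynomial gives the first inequality.

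For the second we may assume that $f=\sum c_ax^a$ is homogeneous. Conjugation $\sigma_i$ by $x_i$ multiplies $x^a$ by $q^{\chi_i(a)}$, where $\chi_i(a)=2\Lambda(e_i,a)$. On the support of $f$ we have $|\chi_i|\leq cn$, by Lemma \ref{Lem:Serre}. Two points of the support differ by a rational combination of the $b_k$, so by \eqref{Eq:compatible} the $\chi_i$ separate them. Fix $a$ in the support and put
$$E=\prod_{i=1}^N\ \prod_{|s|\leq cn,\ s\neq\chi_i(a)}(\sigma_i-q^s).$$
Then $E(f)=\alpha c_ax^a$, where $\alpha$ is a product of $\kappa n$ differences of distinct powers of $q$. Hence $\val_h(\alpha)=\kappa nh$.

For $g\in T_\K$ we have
$$(\sigma_i-q^s)(g)\,x_ix^B=x_i(gx^B)-q^{s+\chi_i(B)}(gx^B)x_i.$$
Applying this once for each factor of $E$, we find $B\in\Z^N_{\geq0}$ such that $E(f)x^B\in R$ and $v(E(f)x^B)\geq v(f)+B\cdot w$. We may enlarge $B$ so that $a+B\geq0$. The left hand side is then $\kappa nh+\val_h(c_a)+(a+B)\cdot w$, and the inequality follows.
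\end{proof}

Lemmas \ref{Lem:quasi} and \ref{Lem:bound}, together with \eqref{Eq:monomial}, show that $\delta\leq\kappa h$ on $\trop_h$. In particular $\trop_0\subseteq\trop^+$. The valuations $m_w$ show that $\trop^+\subseteq\V_0$. This proves Theorem \ref{Thm:main}(1).

\subsection{From classical points to valuations}
We attach a valuation to a classical point by placing a small Weyl algebra around it.

\begin{proposition}\label{Prop:lift}
Let $\LL$ be a field, complete for a real valuation that is trivial on $\Q$, and let $z\in\LL$ have value $h/2>0$. Let $\xi\in(\LL^\times)^N$ be a point such that the numbers $w_i=\val\bar\Delta_i(\xi)$ are finite and $\delta(w)<h/2$. Then $T_\K$ embeds, with $q\mapsto\exp(z^2)$, into an $\LL$-algebra with a valuation $v$ extending that of $\LL$, in such a way that
$$v(\Delta_i-\bar\Delta_i(\xi))>w_i\qquad\text{for all }i.$$
In particular $w\in\V_h$.
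\end{proposition}

\begin{proof}
The element $\exp(z^2)-1$ has value $h$, so $q\mapsto\exp(z^2)$ embeds $(\K,\val_h)$ in $\LL$. Let $\mathcal D$ be the $\LL$-algebra with generators $U_1,\ldots,U_N$ and relations $[U_i,U_j]=2\Lambda(e_i,e_j)$. The ordered monomials form a basis. Let $v$ assign to an element the least value of its coefficients. This is a valuation, since the algebra with the same presentation over the residue field is a domain. It extends to the completion $\widehat{\mathcal D}$.

Write $U_a=\sum a_iU_i$. The series $\exp(zU_a)$ converges in $\widehat{\mathcal D}$, and
$$\exp(zU_a)\exp(zU_b)=q^{\Lambda(a,b)}\exp(zU_{a+b}).$$
Thus $x^a\mapsto\xi^a\exp(zU_a)$ defines a homomorphism $T_\K\to\widehat{\mathcal D}$. Up to a non-zero scalar, $\exp(zU_a)$ is the ordered product of the $\exp(za_iU_i)$. These series are linearly independent over $\LL$ for distinct $a$, so the homomorphism is injective.

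If $\Delta_i=\sum c_a(q)x^a$, then $c_a(q)\exp(zU_a)-c_a(1)$ has value at least $h/2$ for every $a$. By Lemma \ref{Lem:Frob},
$$v(\Delta_i-\bar\Delta_i(\xi))\geq\Delta_i^{\trop}(w)+h/2>w_i,$$
as required.
\end{proof}

Taking $\LL=\mathbb{C}((\tau^\R))$ and $z=\tau^{h/2}$ proves the first inclusion in Theorem \ref{Thm:main}(2).

\section{Specialization to roots of unity}\label{s4}

\begin{theorem}\label{Thm:dequant}
For every $h>0$ we have $\trop_h\subseteq\trop$.
\end{theorem}

The proof occupies this section. By rescaling we assume $h=1$.

\subsection{Preparations: semigroups and volumes}
The following approximation lemma is standard in the theory of Newton--Okounkov bodies \cite{KK,LM}.

\begin{lemma}\label{Lem:semigroup}
Let $\Gamma\subset\Z_{>0}\times\Z^d$ be a semigroup whose slices $\Gamma_n\subset\Z^d$ lie in $[-Dn,Dn]^d$ for some $D$. For every $\varepsilon>0$ there is a finitely generated subsemigroup $\Gamma'$ such that $\#\Gamma_n-\#\Gamma'_n\leq\varepsilon n^d$ for all large $n$.
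\end{lemma}

\begin{proof}
If the group $\Z\Gamma$ has rank at most $d$, then $\#\Gamma_n=O(n^{d-1})$ and there is nothing to prove. Otherwise let $\Pi$ be the closed convex hull of $\bigcup_n\frac1n\Gamma_n$. Choose a finitely generated $\Gamma'$ with $\Z\Gamma'=\Z\Gamma$ whose corresponding polytope $\Pi'$ satisfies $\mathrm{vol}(\Pi\setminus\Pi')<\varepsilon$. By Khovanskii's theorem \cite[Theorem 1.4]{KK}, there is $(n_0,a_0)\in\Gamma'$ such that $\Gamma'$ contains all points of $\Z\Gamma'$ in $(n_0,a_0)+\mathrm{cone}(\Gamma')$. Hence $\Gamma_n\setminus\Gamma_n'$ lies in $n\Pi\setminus(a_0+(n-n_0)\Pi')$. This set has $\mathrm{vol}(\Pi\setminus\Pi')n^d+o(n^d)$ integral points.
\end{proof}

Put $\A'=\A[\hbar^{-1}]$. Let $\K_0=\K$ and $\OO_0=\Q[q]_{(q-1)}$. For a prime $p$, let $\OO_p=\Z_{(p)}[\zeta_p]\subset\K_p$. In both cases $\OO_p$ is a discrete valuation ring with uniformizer $\hbar$. Its residue field is $\Q$ or $\mathbb F_p$. For $f\in T_{\K_p}$, let $\ord f$ be the least order of a coefficient of $f$.

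For an $\A$-submodule $L\subset T_{\A'}$, let $L^{(p)}$ be the $\OO_p$-span of its image in $T_{\K_p}$, and define
$$\ell_p(L)=\len\big(L^{(p)}/(L^{(p)}\cap T_{\OO_p})\big).$$
Since $\OO_0$ is a localization of $\A$, each element of $L^{(0)}$ is a unit of $\OO_0$ times an element of $L$. A sequence $(L_n)_{n\geq1}$ of $\A$-submodules of $T_{\A'}$ is \emph{admissible} if
$$L_nL_{n'}\subseteq L_{n+n'}\qquad\text{and}\qquad L_n\subseteq\sum_{a\in[-Dn,Dn]^N}\hbar^{-Dn}\A\,x^a$$
for some integer $D$. No finite generation of $\bigoplus L_n$ is assumed.

\begin{proposition}\label{Prop:volume}
Let $(L_n)$ be admissible and $\varepsilon>0$. There is $n_1$ such that, for all $n\geq n_1$ and all primes $p\geq n_1$,
$$\ell_0(L_n)-\varepsilon n^{N+1}\leq\ell_p(L_n)\leq\ell_0(L_n).$$
\end{proposition}

\begin{proof}
The $\A$-module $L_n$ is finitely generated. Form the matrix of coefficients of a set of generators. By the theory of elementary divisors, $\ell_p(L_n)$ is the largest order of a pole, computed in $\K_p$, of a square minor of any size, the empty minor included. A non-zero minor has the form $\hbar^k\alpha$ with $\alpha\in\A$ and $\alpha(1)\neq0$. Its order is $k$ in $\K_0$ and at least $k$ in $\K_p$. This proves the upper bound.

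For non-zero $f\in T_{\K_p}$ let $\lt(f)=(-\ord f,a)$, where $a$ is the lexicographically largest exponent in the reduction of $\hbar^{-\ord f}f$ modulo $\hbar$. The ring $T_{\OO_p}/\hbar T_{\OO_p}$ is a commutative Laurent polynomial ring over a field, so $\lt(fg)=\lt(f)+\lt(g)$. Filtering by the order of the pole gives
$$\ell_p(L_n)=\#\Gamma_n^{(p)},\qquad\text{where}\quad\Gamma_n^{(p)}=\{\lt(f)\mid f\in L_n^{(p)},\ \ord f<0\}.$$
These sets are the slices of a semigroup $\Gamma^{(p)}\subset\Z_{>0}\times\Z^{N+1}$.

Choose $\Gamma'\subseteq\Gamma^{(0)}$ by Lemma \ref{Lem:semigroup}. Each of its finitely many generators is represented by an element $\hbar^{-j}g$ of some $L_n$, with $g\in T_\A$ and $\bar g\neq0$. If $p$ does not divide the leading coefficient of $\bar g$, this element has the same $\lt$ in $T_{\K_p}$. Thus $\Gamma'\subseteq\Gamma^{(p)}$ for all large $p$, which proves the lower bound.
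\end{proof}

\subsection{Proof of Theorem \ref{Thm:dequant}: powers of one variable}
Fix $w\in\trop_1$ and a quasi-valuation $v$ as in Lemma \ref{Lem:quasi}. It is convenient to add $\Delta_0=1$ and $w_0=0$. For $n\geq0$ and $s\in\R$ put
$$F_n^s=\{f\in R_n\cap T_{\A'}\mid v(f)\geq s\}.$$
Then $F_n^{s+1}=\hbar F_n^s$ and $F_n^sF_{n'}^{s'}\subseteq F_{n+n'}^{s+s'}$. By Lemma \ref{Lem:bound} there is a constant $D$ with
\begin{equation}\label{Eq:linear}
\ord f\geq v(f)-Dn\qquad\text{for all }f\in R_n.
\end{equation}
In particular, $F_n^s$ is a finitely generated $\A$-module.

Let $R_n^{(p)}$ be the $\K_p$-span of the image of $R_n\cap T_{\A'}$ in $T_{\K_p}$. It contains all polynomials of degree at most $n$ in the $x_i$, and the rank of a matrix cannot increase under specialization. Hence
\begin{equation}\label{Eq:dimension}
n^N/N!\leq\dim R_n^{(p)}\leq H(n).
\end{equation}
Each $(F_n^s)^{(p)}$ is an $\OO_p$-lattice in $R_n^{(p)}$. For non-zero $f\in R_n^{(p)}$ define
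$$v_n^{(p)}(f)=\max\{s\in\Z\mid f\in(F_n^s)^{(p)}\}.$$

Specialization preserves lower bounds for $v$, but it need not preserve the equality \eqref{Eq:isometry}. The next proposition shows that this equality survives approximately, on a large subspace.

\begin{proposition}\label{Prop:power}
Fix $0\leq i\leq m$, an integer $r\geq1$ and $\eta>0$. For every sufficiently large prime $p$ and every $n$ with $3p\leq n\leq(2r+1)p$, there are an integer $j\in[p,2p]$ and a subspace $V\subseteq R_{n-j}^{(p)}$ of codimension at most $\eta p^N$ such that
$$v_n^{(p)}(\Delta_i^jf)\leq v_{n-j}^{(p)}(f)+jw_i+\eta p\qquad\text{for all non-zero }f\in V.$$
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_i$ and $\omega=w_i$. Choose an integer $\beta\geq1$, and then $\varepsilon>0$, such that with $t=1/\beta$
\begin{equation}\label{Eq:constants}
(2+2c(2r+1))\,t\leq\eta/2,\qquad 6\beta\varepsilon(2r+1)^{N+1}\leq\eta.
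\end{equation}
We shall raise the weight of $\Delta$ by $t$ and measure the resulting change of volume, first for generic $q$ and then at $\zeta_p$.

\smallskip
\emph{Step 1: making $\Delta$ central to leading order.}
Let $\partial f=\Delta f-f\Delta$ and
$$\tilde v(f)=\inf_{k\geq0}\big(v(\partial^kf)-k(\omega+t)\big).$$
Let $f\in R_n$. Each factor in Lemma \ref{Lem:Serre} has the form $\partial+(1-q^s)\rho_i$. For $k>2cn$, therefore, $\partial^kf$ is an $\A$-linear combination of the elements $\hbar^j(\partial^{k-j}f)\Delta^j$ with $1\leq j\leq k$. Since $t\leq1$, induction on $k$ shows that the infimum is attained for some $k\leq2cn$. As $v(\partial^kf)\geq v(f)+k\omega$, we get
\begin{equation}\label{Eq:close}
v(f)-2ctn\leq\tilde v(f)\leq v(f).
\end{equation}
By the Leibniz rule, $\tilde v$ is a quasi-valuation. From the definition and \eqref{Eq:isometry},
\begin{equation}\label{Eq:tilde}
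\tilde v(\Delta f)=\omega+\tilde v(f),\qquad\tilde v(\partial f)\geq\omega+t+\tilde v(f).
\end{equation}
Define $\tilde F_n^s$ in the same way as $F_n^s$, using $\tilde v$. By \eqref{Eq:close}, $\tilde F_n^s\subseteq F_n^s\subseteq\tilde F_n^{s-2ctn}$.

\smallskip
\emph{Step 2: two admissible sequences.}
For a positive integer $C$, to be fixed in Step 3, put
$$L_n=\tilde F_n^{-Cn},\qquad M_n=\sum_{j=0}^n\Delta^j\,\tilde F_{n-j}^{-Cn-j(\omega+t)}.$$
Then $L_n\subseteq M_n\subseteq\hbar^{-n}L_n$. Both sequences satisfy the boundedness condition by \eqref{Eq:linear}, and clearly $L_nL_{n'}\subseteq L_{n+n'}$. The inclusion $M_nM_{n'}\subseteq M_{n+n'}$ follows from the identity
$$\Delta^jf\cdot\Delta^{j'}g=\sum_{k=0}^{j'}(-1)^k\binom{j'}{k}\Delta^{j+j'-k}(\partial^kf)\,g,$$
because $\partial\tilde F_n^s\subseteq\tilde F_{n+1}^{s+\omega+t}$ by \eqref{Eq:tilde}. Thus both sequences are admissible.

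\smallskip
\emph{Step 3: the change of volume for generic $q$.}
We have $L_n^{(0)}=\{f\in R_n\mid\tilde v(f)\geq-Cn\}$. The subspaces $\Delta^{k\beta}R_{n-k\beta}$, for $0\leq k\leq n/\beta$, form a decreasing flag in $R_n$. The equality in \eqref{Eq:tilde} gives
$$\hbar^{-k}\big(L_n^{(0)}\cap\Delta^{k\beta}R_{n-k\beta}\big)\subseteq M_n^{(0)}.$$
Using an $\OO_0$-basis of $L_n^{(0)}$ adapted to this flag, we obtain
\begin{equation}\label{Eq:index}
\len\big(M_n^{(0)}/L_n^{(0)}\big)\geq S_n:=\sum_{1\leq k\leq n/\beta}H(n-k\beta).
\end{equation}
For $p$ zero or prime, additivity of length gives
\begin{equation}\label{Eq:additive}
\ell_p(M_n)-\ell_p(L_n)=\len\frac{M_n^{(p)}}{L_n^{(p)}}-\len\frac{M_n^{(p)}\cap T_{\OO_p}}{L_n^{(p)}\cap T_{\OO_p}}.
\end{equation}
We now choose $C$ so that the last term is small for $p=0$.

Put $R_n^\circ=R_n\cap T_{\OO_0}$. The space $R_n^\circ/\hbar R_n^\circ$ embeds in the Laurent polynomial ring over $\Q$. Let $\Gamma_n$ be the set of leading exponents of its non-zero elements, so that $\#\Gamma_n=H(n)$. These sets form a semigroup. Choose $\Gamma'$ by Lemma \ref{Lem:semigroup}, and lift each of its generators to the relevant $R_n^\circ$. Take $C$ so large that each of these finitely many lifts lies in the corresponding $L_n^{(0)}$. Their products show that the image of $L_n^{(0)}\cap T_{\OO_0}$ in $R_n^\circ/\hbar R_n^\circ$ has dimension at least $\#\Gamma_n'$.

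For large $n$, the module $R_n^\circ/(L_n^{(0)}\cap T_{\OO_0})$ is therefore generated by at most $\varepsilon n^N$ elements. The same holds for its submodules, since $\OO_0$ is a discrete valuation ring. For $p=0$, the last module in \eqref{Eq:additive} is such a submodule and is killed by $\hbar^n$. Together with \eqref{Eq:index} this gives
$$\ell_0(M_n)-\ell_0(L_n)\geq S_n-\varepsilon n^{N+1}.$$
Now apply Proposition \ref{Prop:volume} to both sequences and use \eqref{Eq:additive}. For all large $n$ and $p$,
\begin{equation}\label{Eq:lower}
\len\big(M_n^{(p)}/L_n^{(p)}\big)\geq\ell_p(M_n)-\ell_p(L_n)\geq S_n-2\varepsilon n^{N+1}.
\end{equation}

\smallskip
\emph{Step 4: the change of volume at $\zeta_p$.}
For $0\leq k\leq n/\beta$ put
$$E_k=\big(\tilde F_{n-k\beta}^{-Cn-k\beta\omega-k-1}\big)^{(p)},\qquad Q_k=\big(\Delta^{k\beta}E_k+L_n^{(p)}\big)/L_n^{(p)},$$
and $g_k=\dim_{\mathbb F_p}Q_k/\hbar Q_k$. Since $Q_k$ is a quotient of the lattice $E_k$, we have $g_k\leq H(n-k\beta)$ by \eqref{Eq:dimension}.

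If $k\beta\leq j<(k+1)\beta$, then $jt<k+1$, so the image of the $j$-th summand of $M_n$ lies in $\Delta^{k\beta}E_k$. Hence $M_n^{(p)}/L_n^{(p)}\subseteq\sum_kQ_k$. Moreover $\hbar E_0=L_n^{(p)}$ and $\hbar\Delta^\beta E_k\subseteq E_{k-1}$, so that $\hbar Q_0=0$ and $\hbar Q_k\subseteq Q_{k-1}$. Adding $Q_k$ to $Q_0+\cdots+Q_{k-1}$ therefore increases the length by at most $g_k$. We conclude that
$$\len\big(M_n^{(p)}/L_n^{(p)}\big)\leq\sum_{0\leq k\leq n/\beta}g_k.$$
Compare this with \eqref{Eq:lower} and use $g_0=O(n^N)$. For large $n$ and $p$ we find
$$\sum_{1\leq k\leq n/\beta}\big(H(n-k\beta)-g_k\big)\leq3\varepsilon n^{N+1},$$
and every summand is non-negative.

Now let $3p\leq n\leq(2r+1)p$ with $p$ large. At least $p/(2\beta)$ indices $k$ satisfy $p\leq k\beta\leq2p$. By \eqref{Eq:constants}, one of them satisfies $H(n-k\beta)-g_k\leq\eta p^N$. Fix this $k$ and put $j=k\beta$.

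\smallskip
\emph{Step 5: the subspace $V$.}
Choose $g_k$ elements of $E_k$ whose images form a basis of $Q_k/\hbar Q_k$. They are linearly independent over $\K_p$, so their span $V$ has codimension at most $\eta p^N$ in $R_{n-j}^{(p)}$.

Let $f\in V$ be non-zero. The required inequality is invariant under scaling, so we may assume that the coordinates of $f$ in this basis lie in $\OO_p$ and that one of them is a unit. Then $f\in E_k$ and $\Delta^jf\notin L_n^{(p)}$. By the inclusions at the end of Step 1,
$$v_{n-j}^{(p)}(f)>-Cn-j\omega-k-2,\qquad v_n^{(p)}(\Delta^jf)<-Cn+2ctn.$$
Thus $v_n^{(p)}(\Delta^jf)-v_{n-j}^{(p)}(f)-j\omega<k+2+2ctn$. Since $k\leq2tp$, the right hand side is at most $\eta p/2+2$ by \eqref{Eq:constants}. This is at most $\eta p$ for large $p$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:dequant}: conclusion}
Suppose that $w\in\trop_1$ does not lie in $\trop$. Then there are $\gamma>0$ and a relation $\sum_\mu\alpha_\mu X^\mu\in I$ with non-zero integer coefficients in which one exponent $\mu_0$ satisfies
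$$\mu\cdot w\geq\mu_0\cdot w+\gamma$$
for every other exponent $\mu$. Let $r\geq1$ be the degree of the relation. List the factors of $X^{\mu_0}$ by their indices $i_1,\ldots,i_r$, padding with the index $0$ if necessary. Choose $\eta>0$ with $r\eta<\min\{\gamma,1/N!\}$, and let $p$ be a large prime.

By Lemma \ref{Lem:Frob}, the elements $\Delta_i^p\in T_{\K_p}$ are central and satisfy this relation. The integer $\alpha_{\mu_0}$ is a unit in $\OO_p$, and a word $u$ of length at most $rp$ lies in $F_{rp}^{w(u)}$. Hence
\begin{equation}\label{Eq:gain}
\Delta_{i_1}^p\cdots\Delta_{i_r}^p\in\big(F_{rp}^{\,p\mu_0\cdot w+p\gamma}\big)^{(p)}.
\end{equation}

Put $n_0=(2r+1)p$. For $k=1,\ldots,r$ in turn, apply Proposition \ref{Prop:power} to $i=i_k$ and $n=n_{k-1}$. We obtain $j_k\in[p,2p]$ and $V_k\subseteq R_{n_k}^{(p)}$, where $n_k=n_{k-1}-j_k$. The proposition applies at each step because $n_{k-1}\geq3p$, and at the end $n_r\geq p$.

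Consider the $f\in R_{n_r}^{(p)}$ such that $\Delta_{i_{k+1}}^{j_{k+1}}\cdots\Delta_{i_r}^{j_r}f\in V_k$ for all $1\leq k\leq r$. They form a subspace of codimension at most $r\eta p^N<p^N/N!$. By \eqref{Eq:dimension}, it contains a non-zero $f$. Let $u=\Delta_{i_1}^{j_1}\cdots\Delta_{i_r}^{j_r}$. All the intermediate products are non-zero, since $T_{\K_p}$ is a domain. Adding the $r$ inequalities of Proposition \ref{Prop:power} gives
$$v_{n_0}^{(p)}(uf)\leq v_{n_r}^{(p)}(f)+w(u)+r\eta p.$$

On the other hand, the $p$-th powers are central, so $u$ is the product of the element \eqref{Eq:gain} and the word $\Delta_{i_1}^{j_1-p}\cdots\Delta_{i_r}^{j_r-p}$. Therefore $u\in(F_{n_0-n_r}^{w(u)+p\gamma})^{(p)}$, and
$$v_{n_0}^{(p)}(uf)\geq v_{n_r}^{(p)}(f)+w(u)+p\gamma-1.$$
Since $r\eta<\gamma$, these two inequalities contradict each other for large $p$. This proves Theorem \ref{Thm:dequant}, and with it Theorem \ref{Thm:main}.\qed

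\section{Tropical flag varieties}\label{s5}

\subsection{Quantum flag algebras}
Let $G$ be a simply connected complex simple group of rank $l$, with Weyl group $W$, weight lattice $\mathcal P$ and fundamental weights $\varpi_1,\ldots,\varpi_l$. The quantum flag algebra is
$$\Rq=\bigoplus_{\lambda\text{ dominant}}V_q(\lambda)^*,$$
defined over $\K$. For $\gamma\in W\varpi_i$ let $P_\gamma\in V_q(\varpi_i)^*$ be the quantum minor $\Delta_{\gamma,\varpi_i}$ of \cite{BZ}, and let $p_\gamma$ be its classical limit. We write $\trop(G/B)$ and $\trop^+(G/B)$ for the tropical variety of the ideal of relations among the $p_\gamma$ and for its totally positive part. We do not divide by the lineality space. Likewise, $\trop_h(G/B)$ is defined by the relations among the $P_\gamma$. For $G=\mathrm{SL}_n$ the $p_\gamma$ are all the Pl\"ucker coordinates, and $\trop(G/B)$ is the tropical flag variety of \cite{BLMM,FFR}.

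We use \cite[Theorem A]{QY}, which extends \cite{GY}, for the double Bruhat cell $G^{w_0,e}$. It states the following. For each reduced word $(i_1,i_2,\ldots)$ of $w_0$, the minors $P_{\varpi_i}$ and $P_{s_{i_1}\cdots s_{i_k}\varpi_{i_k}}$ form a quantum seed. All these seeds are mutation equivalent, and their quantum cluster algebra is the quantized coordinate ring of $G^{w_0,e}$.

Every $\gamma$ occurs for some reduced word, so every $P_\gamma$ is a cluster variable. Restriction to the lower Borel subgroup embeds $\Rq$ in this coordinate ring, because $V_q(\lambda)$ is generated by its highest weight vector over $U_q(\n^-)$. Fixing one reduced word, we are in the setting of Section \ref{s2} with $\{\Delta_i\}=\{P_\gamma\}$ and
$$R\subseteq\Rq\subseteq T_\K.$$
After clearing denominators, the Laurent expansion of $P_\gamma$ is an identity in the integral form of $\Rq$. It specializes to the expansion of $p_\gamma$ in the classical minors of the seed, and these are algebraically independent \cite{FZ}. Hence $I$ is the ideal of relations among the $p_\gamma$, and Theorem \ref{Thm:main} gives the following.

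\begin{theorem}\label{Thm:flag}
For a real vector $w=(w_\gamma)$ the following conditions are equivalent:
\begin{enumerate}
\item $w\in\trop(G/B)$;
\item for some $h>0$ there is a valuation $v$ on $\Rq$ over $\val_h$ with $v(P_\gamma)=w_\gamma$ for all $\gamma$;
\item $w\in\trop_h(G/B)$ for some $h>0$.
\end{enumerate}
When they hold, every $h>2\delta(w)$ can be used in (2) and (3), and no $h<\delta(w)/\kappa$ can. With $h=0$, each of the conditions in (2) and (3) is equivalent to $w\in\trop^+(G/B)$.
\end{theorem}

\begin{remark}
By \cite[Theorem A]{QY} for $G^{w_0,w_0}$, the same statement holds for the group $G$ with all its generalized minors as coordinates.
\end{remark}

\subsection{Toric degenerations and quantum degree cones}
We return to the two kinds of degenerations compared in \cite{FFR}. The first corollary applies to the toric degeneration of every maximal prime cone, whether it is positive or not.

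\begin{corollary}
Let $G=\mathrm{SL}_n$ and let $w\in\trop(G/B)$ be such that $\mathrm{in}_w(I)$ is prime. For every $h>2\delta(w)$ there is a valuation $v$ on $\Rq$ over $\val_h$ such that
$$\bigoplus_\lambda\gr_vV_q(\lambda)^*\cong\big(\Q[X]/\mathrm{in}_w(I)\big)[\hbar^{\pm1}],$$
with the initial form of $P_\gamma$ corresponding to $X_\gamma$.
\end{corollary}

\begin{proof}
The weight filtration of $\Q[X]/I$ has associated graded algebra $\Q[X]/\mathrm{in}_w(I)$, so it is given by a valuation \cite{KM}. Extend this valuation to $\mathrm{Frac}(\Q[X]/I)(z)$ by the Gauss rule with $\val z=h/2$, and let $\LL$ be the completion. Apply Proposition \ref{Prop:lift} to the tautological point $\xi$. The initial forms of $P_\gamma$ and $\hbar$ are those of $p_\gamma$ and $z^2$, so the right hand side embeds in the left hand side.

In degree $\lambda$, the right hand side has rank $\dim V_q(\lambda)$ over the graded field $\gr\K=\Q[\hbar^{\pm1}]$. The left hand side has at most this rank, because independent initial forms lift to independent elements. So the embedding is onto.
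\end{proof}

The PBW degenerations, on the other hand, all belong to the case $h=0$.

\begin{corollary}
The valuations on $U_q(\n^-)$ that are trivial on $\K$ and graded by the root lattice are in bijection with the points of $\trop^+(G/B)$ at which all $w_{\varpi_i}$ vanish. In particular, for every $G$ and every reduced word of $w_0$, the interior of the quantum degree cone embeds into $\trop^+(G/B)$.
\end{corollary}

\begin{proof}
The algebra $\Rq$ is graded by $\mathcal P\times\mathcal P$, and its degrees span a lattice of rank $2l$. The exchange relations are homogeneous, and the $N-2l$ vectors $b_k$ are linearly independent by \eqref{Eq:compatible}. So this grading has the same homogeneous components as the grading of Section \ref{s2}. By Lemma \ref{Lem:bound} with $h=0$, a graded valuation on $\Rq[P_{\varpi_1}^{-1},\ldots,P_{\varpi_l}^{-1}]$ that is trivial on $\K$ agrees with some $m_w$ on $R$. Clearing denominators shows that it agrees with $m_w$ everywhere. Such valuations are therefore parametrized by $\trop^+(G/B)$.

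This localization is a skew Laurent extension of $U_q(\n^-)$ by the $P_{\varpi_i}$, which act by scalars on weight spaces \cite[Chapter 9]{J}. Each graded valuation on $U_q(\n^-)$ thus has a unique graded extension with all $v(P_{\varpi_i})=0$. This gives the bijection.

An interior point $\mathbf d$ of a quantum degree cone defines a filtration whose associated graded algebra is a skew-polynomial algebra \cite{BFF,FFR}. Hence $-\deg_{\mathbf d}$ is a valuation of the kind considered, and it determines $\mathbf d$.
\end{proof}

\subsection{Example}
Let $G=\mathrm{SL}_3$, with Pl\"ucker relation $p_2p_{13}=p_1p_{23}+p_3p_{12}$ and seed $P_1,P_2,P_3,P_{12},P_{23}$. On $\trop(G/B)$ we have
$$\delta(w)=w_2+w_{13}-\min\{w_1+w_{23},\,w_3+w_{12}\}.$$
Modulo its lineality space, $\trop(G/B)$ consists of three rays, two of which form the positive part. The third is the FFLV cone. In the coordinates of \cite[Section 5]{FFR}, it has $\delta=d_{1,1}+d_{2,2}-d_{1,2}$. We claim that
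$$\V_h=\trop_h(G/B)=\{w\in\trop(G/B)\mid\delta(w)\leq h\}.$$

By Theorem \ref{Thm:main}, only the third ray needs to be considered. By \eqref{Eq:compatible} and \eqref{Eq:mutation}, a suitable combination $P_2P_{13}-q^sP_{13}P_2$ equals $P_1P_{23}$ times a difference of two distinct powers of $q$. This relation forces $\delta\leq h$.

Conversely, let $0<\delta\leq h$. Write $y=x^b$, where $b$ is the only column of the exchange matrix. Then $P_{13}$ is a Laurent monomial times $1+q^jy$ for some $j$. The valuation
$$v\Big(\sum_kc_k(1+y)^k\Big)=\min_k\,(\val_h(c_k)+k\delta)$$
on $\K[y]$ has $v(y)=0$ and is invariant under $y\mapsto qy$. Since $b$ is primitive, $T_\K$ is an iterated skew Laurent extension of $\K[y^{\pm1}]$. So $v$ extends to $T_\K$ with arbitrary values on the remaining generators. As $v(1+q^jy)=\delta$, this gives all the required points.

For $\mathrm{SL}_3$, then, the cone singled out in \cite{FFR} is exactly the part of the tropical flag variety that appears when $q-1$ is given positive weight.

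\end{document}
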